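\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newdefinition{rem}{Remark}[section]
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\bar\rho}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\kC}{\kappa_{\mathrm{C}}}
\newcommand{\sC}{\sigma_{\mathrm{C}}}

\begin{document}
\begin{frontmatter}
\title{On Stability and Instability of Thin Interfaces and Stratified Layers in Viscous and Ideal Korteweg Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
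Jiang--Li--Zhang proved that capillarity above a threshold $\kC$ inhibits the Rayleigh--Taylor (RT) instability of a \emph{viscous} Korteweg fluid whose density gradient \emph{never vanishes}. This leaves out ideal fluids. It also leaves out every smooth interface between two homogeneous fluids, for which $\kC=\infty$. We treat both cases, in two and three dimensions, for all finite-energy solutions and all time. We show that a thin interface is governed not by $\kC$ but by its tension $\sigma=\kappa\int|\br'|^2\dd z$. If $\sigma$ exceeds the classical critical surface tension, small perturbations stay small forever, up to an error which vanishes with the thickness of the interface. The estimate is uniform in the shape of the profile and in the viscosity $\mu\geqslant0$. Below the critical tension, perturbations which vanish with the thickness grow to a fixed size. For a strictly stratified fluid we prove that $\kC$ remains the sharp nonlinear threshold without viscosity. For a linear profile in a cell of height $h$ and length $2\pi L$, it is the threshold for perturbations of \emph{any size} if $h\leqslant\sqrt3\pi L$. In two dimensions we also decide the case $\kappa=\kC$ for that profile when $h\neq\sqrt3\pi L$, and find the amplitude at which the instability saturates just below the threshold.
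\end{abstract}
\end{frontmatter}

\section{Introduction}

A heavy fluid resting on a light one stores potential energy, which a small disturbance may set free. The resulting motion is named after Rayleigh \cite{Ray} and Taylor \cite{Tay}; see \cite{Cha} for the classical theory. If two homogeneous fluids of densities $\rho_+>\rho_-$ meet along a sharp interface, then surface tension opposes the RT instability. In a periodic cell whose longest side is $2\pi L$, the critical tension is
\begin{equation}\label{sigmaC}
\sC:=g(\rho_+-\rho_-)L^2 .
\end{equation}
Wang--Tice--Kim \cite{WTK} proved nonlinear stability above this value for viscous fluids.

Korteweg's model replaces the sharp interface by a thin layer, and surface tension by a stress built from the density gradient. Bresch--Desjardins--Gisclon--Sart \cite{BDGS} compared the linear RT growth rates of the two descriptions. This paper answers the corresponding nonlinear question: does the Korteweg stress hold up the heavy fluid exactly when surface tension would, and is viscosity needed for this? We first formulate the problem and recall what is known.

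\subsection{Mathematical formulation for the capillary RT problem}

Let $d=2$ or $3$, let $\T$ be a rectangular $(d-1)$-dimensional torus with longest period $2\pi L$, and let $\Omega:=\T\times(0,h)$, with points $(x,z)$ and vertical unit vector $\e$. The incompressible Korteweg system under gravity is
\begin{equation}\label{NSK}
\begin{cases}
\rho_t+v\cdot\nabla\rho=0,\qquad \operatorname{div}v=0,\\
\rho v_t+\rho v\cdot\nabla v+\nabla P=\mu\Delta v-\kappa\operatorname{div}(\nabla\rho\otimes\nabla\rho)-g\rho\e .
\end{cases}
\end{equation}
Here $g,\kappa>0$ and $\mu\geqslant0$ are constants. The capillary force differs from $\kappa\rho\nabla\Delta\rho$ by a gradient. We write $v=(v_{\rm h},v_d)$ and impose $v_d=0$ on $\partial\Omega$, together with the Navier condition $\partial_zv_{\rm h}=0$ if $\mu>0$.

A \emph{profile} is a nondecreasing function $\br\in C^1[0,h]$ with $0<\rho_-:=\br(0)<\rho_+:=\br(h)$. Each profile gives an RT equilibrium $(\br,0)$. The threshold of the linearized problem is
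\begin{equation}\label{kappaC}
\kC:=\sup_w\frac{g\int\br'w^2}{\int|\br'|^2|\nabla w|^2}\in(0,\infty],
\end{equation}
where $w$ ranges over the functions in $H_0^1(\Omega)$ with zero horizontal mean and nonzero denominator; see Li--Zhang \cite{LZ}.

Jiang--Li--Zhang \cite{JLZ} proved for $d=2$ and $\mu>0$ that the equilibrium is nonlinearly unstable if $\kappa<\kC$. They also proved that small smooth perturbations decay if $\kappa>\kC$ and the \emph{stabilizing condition}
\begin{equation}\label{stab}
\inf\br'>0
\end{equation}
holds. Jiang--Zhang--Zhang \cite{JZZ} obtained a stability theorem for $d=3$ under \eqref{stab}. Further instability results are in \cite{Ngu,Zha} for $\mu>0$, and in \cite{ZHJL} for $\mu=0$ and profiles violating \eqref{stab}. Stability for the model with Cahn--Hilliard diffusion is studied in \cite{JLW}, and for compressible Korteweg fluids in \cite{GKT}.

The stability theorems of \cite{JLZ,JZZ} have two limitations.

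First, \eqref{stab} excludes an interface between two homogeneous fluids, and this is not a technical matter. If a $C^3$ profile is constant near a wall, then $\kC=\infty$; see Lemma \ref{lem:infinite}, and \cite{Zha,JLZ} for earlier examples. Taken at face value, the known theory thus says that no amount of capillarity holds up a smooth interface.

Second, the proofs use viscous decay to control high derivatives. They give no information on ideal fluids, on large perturbations, or on the value $\kappa=\kC$.

\subsection{Reformulation in the energy space}

We shall use no regularity beyond finite energy. The energy relative to the equilibrium is
\[
\cH:=\frac12\int\rho|v|^2+\cC+g\int(\rho-\br)z,\qquad
\cC:=\frac\kappa2\int\big(|\nabla\rho|^2-|\br'|^2\big).
\]
Let $\cV$ be the space of divergence-free fields $\Phi\in C^1(\overline\Omega)$ with $\Phi_d|_{\partial\Omega}=0$, and let $L^2_\sigma$ be its closure in $L^2$. For $\Phi\in\cV$ we put
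\[
p_\Phi:=\int\rho v\cdot\Phi,\qquad
F_\Phi:=\int\big(\kappa\nabla\rho\otimes\nabla\rho:\nabla\Phi-g\rho\Phi_d\big).
\]

Initial data $(\rho^0,v^0)\in H^1\times L^2_\sigma$ are called \emph{admissible} if $\rho^0$ is a rearrangement of $\br$ (that is, the two functions are equimeasurable on $\Omega$), $\rho^0=\br$ on $\partial\Omega$, and $\int\rho^0v^0_{\rm h}=0$. The first two conditions hold whenever $\rho^0$ comes from $\br$ by an incompressible displacement, as in \cite{JLZ}. The third fixes a Galilean frame.

\begin{definition}\label{def}
Let $(\rho^0,v^0)$ be admissible. A \emph{dissipative solution} is a pair
\[
\rho\in C([0,\infty);L^2)\cap L^\infty(0,\infty;H^1),\qquad v\in L^\infty(0,\infty;L^2_\sigma),
\]
with $\rho(0)=\rho^0$, $\rho=\br$ on $\partial\Omega$ and $\cD:=\mu\int|\nabla v|^2\in L^1(0,\infty)$ ($\cD:=0$ if $\mu=0$), such that the following hold for some bounded function $\mathfrak d(t)\geqslant0$.
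\begin{enumerate}[(1)]
\item $\rho_t+v\cdot\nabla\rho=0$ in the sense of distributions.
\item $\cH(t)+\mathfrak d(t)+\int_0^t\cD\leqslant\cH^0:=\cH(\rho^0,v^0)$ for a.e.\ $t$.
\item For each $\Phi\in\cV$, the function $p_\Phi$ has a locally absolutely continuous representative with $p_\Phi(0)=\int\rho^0v^0\cdot\Phi$, and for a.e.\ $t$
\[
\Big|\dot p_\Phi-F_\Phi-\int(\rho v\otimes v-\mu\nabla v):\nabla\Phi\Big|\leqslant2\mathfrak d\|\nabla\Phi\|_{L^\infty}.
\]
\end{enumerate}
\end{definition}

This notion is modelled on \cite{DM,EL}. Dissipative solutions exist globally for all admissible data and all $\mu\geqslant0$, by Lemma \ref{lem:exist}. Strong solutions, and weak solutions obeying the energy inequality, satisfy (1)--(3) with $\mathfrak d=0$. Our stability estimates apply to them on their interval of existence.

\section{Main results and their proof strategies}

We use the following notation.
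\begin{enumerate}[(1)]
\item An integral without a differential is taken over $\Omega$. The norms of $L^2$ and $H^1$, on $\Omega$ or on $\T$, are $\|\cdot\|_0$ and $\|\cdot\|_1$, and $\|\cdot\|_*$ is the norm dual to $C^1(\overline\Omega)$. The horizontal mean of $f$ is $\langle f\rangle$, and $\tilde f:=f-\langle f\rangle$.
\item The relation $A\lesssim B$ means $A\leqslant CB$. The positive constants $c$ and $C$ may change from line to line. Estimates involving $v$ or $\nabla\rho$ are meant for a.e.\ $t$.
\item We set $[\rho]:=\rho_+-\rho_-$, $\Gamma:=g[\rho]$, $\lambda_1:=\pi^2h^{-2}+L^{-2}$, and
\[
E:=\frac12\int\rho|v|^2+\cC,\qquad \cE:=\|v\|_0^2+\|\rho-\br\|_1^2,\qquad K:=\frac12\int\rho|v|^2+\mathfrak d .
\]
We shall see in \eqref{square} that $\cC\geqslant0$.
\item If $X_s$ is the flow of $\Phi\in\cV$, we call the admissible pair $(\br\circ X_{-\delta},0)$ the \emph{displacement by $\delta\Phi$}.
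\item We fix a height $z_*\in(0,h)$ and write $y:=z-z_*$. The \emph{tension} and the \emph{thickness} of a profile are
\begin{equation}\label{tension}
\sigma:=\kappa\int_0^h|\br'|^2\dd z,\qquad
\eps:=\int_0^h|y|\Big(\frac{\br'}{[\rho]}+\frac{\kappa|\br'|^2}{\sigma}\Big)\dd z .
\end{equation}
\end{enumerate}
For example, let $\br=R(y/\ell)$, where $R$ is a hyperbolic tangent, an error function, or a transition with compactly supported derivative. Then $\eps$ is comparable to $\ell$ as $\ell\to0$, and a fixed $\sigma$ corresponds to $\kappa$ of order $\ell$.

\subsection{Stability}

Our main result says that a thin interface is held up as soon as its tension exceeds \eqref{sigmaC}.

\begin{thm}[Stability of thin interfaces]\label{thm1}
Let $\sigma>\sC$. There are constants $\delta_0,C>0$, depending only on $\Omega$, $z_*$, $g$, $\rho_\pm$ and $\sigma$, with the following property. Let $\mu\geqslant0$, and let $\kappa$ and $\br$ have tension $\sigma$. Then every dissipative solution with $E(0)+\eps\leqslant\delta_0$ satisfies
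\begin{equation}\label{main1}
E(t)+\|\rho(t)-\br\|_{L^1}^2\leqslant C\big(E(0)+\eps\big)\qquad\text{for }t>0.
\end{equation}
If $\mu>0$, then in addition
\begin{equation}\label{main2}
\limsup_{t\to\infty}\|\rho(t)-\br\|_{L^1}\leqslant C\big(E(0)+\eps\big).
\end{equation}
\end{thm}

\begin{rem}
A displacement by $\delta\Phi$ has $E(0)\lesssim\delta^2$, uniformly in $\eps$. So the interface may be moved by a distance much larger than its thickness. It then stays within $O(\delta+\sqrt\eps)$ of the flat position in $L^1$, and viscosity brings it back to within $O(\delta^2+\eps)$. The data may contain overhangs and droplets.
\end{rem}

\begin{rem}
Nothing is assumed about $\kC$. If $\br$ is smooth and constant near the walls, $d=2$ and $\mu>0$, then the equilibrium is unstable for every $\kappa$ by \cite[Theorem 2.2]{JLZ} and Lemma \ref{lem:infinite}. Hence \eqref{main1} is false without an additive term. Theorem \ref{thm1} shows that for $\sigma>\sC$ this instability saturates at a size which vanishes with $\eps$.
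\end{rem}

Next we return to the profiles of \cite{JLZ,JZZ}.

\begin{thm}[Stability of stratified layers]\label{thm2}
Let $\br\in C^5[0,h]$ satisfy \eqref{stab}, and let $\mu\geqslant0$. The constants below do not depend on $\mu$.
\begin{enumerate}[(1)]
\item If $\kappa>\kC$, there are $\delta_0,C>0$ such that every dissipative solution with $\cE(0)\leqslant\delta_0$ satisfies
\begin{equation}\label{main3}
\cE(t)\leqslant C\cE(0)\qquad\text{for }t>0.
\end{equation}
If $\mu>0$, then also $\limsup_{t\to\infty}\|\rho(t)-\br\|_*\leqslant C\cE(0)$.
\item The estimate \eqref{main3} holds for admissible data of any size if
\begin{equation}\label{large}
\kappa>\frac{g\max\br'}{(\min\br')^2\min\{\lambda_1,4\pi^2h^{-2}\}} .
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
For a linear profile $\kC=g/(\br'\lambda_1)$. If $h\leqslant\sqrt3\pi L$, then \eqref{large} is exactly $\kappa>\kC$. In such a cell the linear threshold is also the threshold for perturbations of arbitrary amplitude.
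\end{rem}

\begin{rem}
The proofs of \eqref{main1} and \eqref{main3} use only parts (1) and (2) of Definition \ref{def}. They therefore hold as well for no-slip walls and for density-dependent viscosity.
\end{rem}

Let us outline the proof of Theorem \ref{thm1}. A perturbative argument cannot work, because the second variation of the energy may be indefinite and the admissible displacements are much larger than $\eps$. Instead we use the conserved integrals $\int G(\rho)$ to write $\cC$ as an exact square. This resembles the Modica--Mortola identity \cite{Mod} and the tilt-excess functionals of \cite{FH,FLS,AFM}. There is no double-well potential in \eqref{NSK}, however, and its role is played by a conserved quantity built from the profile.

We then attach a height $\eta(x)$ to every density by integrating along vertical lines, and prove the pointwise bound
\[
|\nabla\eta|\leqslant\sqrt{b/\sigma}+b/\sigma,\qquad\text{where }\int_\T b\dd x=2\cC .
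\]
The first term has the sharp constant, and the second is of higher order in $L^1$. Overhangs and droplets release potential energy which $\eta$ does not detect. A Sobolev inequality on $\T$ shows that this energy is $O(\cC^{3/2}+\eps)$. Together these facts give the threshold \eqref{sigmaC}.

Theorem \ref{thm2} is proved by the energy--Casimir method of \cite{Arn,HMRW}. Its quadratic form appears in \cite{JZZ}, where it is noted that $\kappa>\kC$ gives no control of the horizontal mean. We recover that control from the remaining Casimirs, in the spirit of \cite{WG}.

\subsection{Instability}

Both thresholds are sharp, with or without viscosity.

\begin{thm}[Instability]\label{thm3}
Let $\mu\geqslant0$. In each of the two cases below there are $\Phi\in\cV$ and $\delta_0,C>0$ such that every dissipative solution starting from the displacement by $\delta\Phi$ satisfies
\begin{equation}\label{escape}
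\|\rho(T)-\br\|_{L^1}\geqslant\delta_0\qquad\text{for some }T\leqslant C\log(1/\delta).
\end{equation}
\begin{enumerate}[(1)]
\item $0<\sigma<\sC$ and $C\sqrt\eps\leqslant\delta\leqslant1/C$. Here $\Phi$, $\delta_0$ and $C$ depend only on $\Omega$, $z_*$, $g$, $\rho_\pm$, $\sigma$ and $\mu$.
\item $\br\in C^5[0,h]$ satisfies \eqref{stab}, $0<\kappa<\kC$ and $0<\delta\leqslant1/C$.
\end{enumerate}
\end{thm}

The usual bootstrap from linear to nonlinear instability needs estimates of high derivatives, which are not available here. We test the equations with finitely many fixed fields. The nonlinear errors are then bounded by the energy, and the energy inequality bounds the energy by the same finitely many modes. A Chetaev-type argument \cite{Che} finishes the proof.

\subsection{Behavior at and below the threshold}

Let $d=2$ and let $\br$ be linear. We put
\[
\theta:=\lambda_1\Big(\frac{\kC}{\kappa}-1\Big),\qquad
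\beta:=\frac{\pi^2}{4h^2}\Big(\frac{3\pi^2}{h^2}-\frac1{L^2}\Big).
\]

\begin{thm}[Critical capillarity and saturation]\label{thm4}
Let $\mu\geqslant0$.
\begin{enumerate}[(1)]
\item Let $h<\sqrt3\pi L$. There are $\theta_0,C>0$, independent of $\mu$, such that for $0\leqslant\theta\leqslant\theta_0$ every dissipative solution satisfies
\begin{equation}\label{sat}
\cE(t)\leqslant C\big(\theta+\sqrt{\cE(0)}+\cE(0)\big)\qquad\text{for }t>0.
\end{equation}
In particular, the equilibrium is stable at $\kappa=\kC$.
\item If moreover $\theta>0$, $\mu>0$ and $\cH^0<0$, then
\[
\limsup_{t\to\infty}\ \inf_{x_0}\Big\|\frac{\rho(t)-\br}{\br'}-\sqrt{\frac\theta\beta}\,\sin\frac{\pi z}{h}\cos\frac{x-x_0}{L}\Big\|_1\leqslant C\theta .
\]
There are arbitrarily small smooth data with $\cH^0<0$.
\item Let $h>\sqrt3\pi L$ and $\kappa=\kC$. There is $\delta_0>0$ such that every dissipative solution with $\cH^0<0$ satisfies $\sup_t\|\rho(t)-\br\|_0\geqslant\delta_0$. Again there are arbitrarily small smooth data with $\cH^0<0$, so the equilibrium is unstable.
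\end{enumerate}
\end{thm}

\begin{rem}
Our results concern the energy space. We do not prove that smooth solutions stay smooth, nor that finite-energy solutions converge exactly to the equilibrium. The borderline cases $\sigma=\sC$, and $\kappa=\kC$ with $h=\sqrt3\pi L$, are left open.
\end{rem}

Sections \ref{sec3}--\ref{sec6} prove Theorems \ref{thm1}--\ref{thm4} in turn. The Appendix contains the existence of dissipative solutions and two elementary lemmas.

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\subsection{Preliminary estimates}

The facts in this subsection are used in all four proofs.

\begin{lem}\label{lem:basic}
Let $(\rho,v)$ be a dissipative solution, and let $G\in C^1(\mathbb R)$, $f\in C^1(\overline\Omega)$ and $\Phi\in\cV$. Then $\rho(t)$ is a rearrangement of $\br$ for every $t$, and
\begin{gather}
\frac{\mathrm d}{\mathrm dt}\int G(\rho)f=\int G(\rho)\,v\cdot\nabla f,\label{transport}\\
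|\dot p_\Phi-F_\Phi|\lesssim\|\nabla\Phi\|_{L^\infty}\big(K+\sqrt{\mu\cD}\big).\label{mom}
\end{gather}
If $\mu>0$, then $\|v\|_0\lesssim\|\nabla v\|_0$. In that case, as $t\to\infty$, both $p_\Phi(t)$ and the oscillation of $\int G(\rho)f$ on $[t,t+1]$ tend to zero, and
\begin{equation}\label{relax}
\limsup_{t\to\infty}\Big|\int_t^{t+1}F_\Phi\dd s\Big|\lesssim\|\nabla\Phi\|_{L^\infty}\operatorname*{ess\,sup}_{t>0}K .
\end{equation}
\end{lem}
\begin{proof}
Since $v\cdot\nabla\rho\in L^\infty(0,\infty;L^1)$, the chain rule gives $G(\rho)_t+v\cdot\nabla G(\rho)=0$ when $G'$ is bounded. This yields \eqref{transport} for such $G$. The choice $f=1$ shows that $\rho(t)$ is a rearrangement of $\br$. In particular $\rho_-\leqslant\rho\leqslant\rho_+$, so the restriction on $G$ can be dropped. The estimate \eqref{mom} is part (3) of Definition \ref{def}.

Taking $\Phi$ constant and horizontal, we get $\int\rho v_{\rm h}=0$ for a.e.\ $t$. Together with $v_d|_{\partial\Omega}=0$, this gives Poincar\'e's inequality. Hence $v\in L^2(0,\infty;H^1)$ if $\mu>0$. The function $p_\Phi$ is then square integrable, and it is uniformly continuous by \eqref{mom}, so it tends to zero. The remaining claims follow by integrating \eqref{transport} and \eqref{mom} over $[t,t+1]$.
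\end{proof}

If $\psi\in C^2(\overline\Omega)$ vanishes on $\partial\Omega$ and $\langle\psi\rangle=0$, we define its \emph{lift}
\[
\Phi[\psi]:=(-\nabla_x\Delta_x^{-1}\partial_z\psi,\ \psi)\in\cV .
\]
The kernel of $\nabla_x\Delta_x^{-1}$ is integrable on $\T$, so $\|\Phi[\psi]\|_{C^1}\lesssim\|\psi\|_{C^2}$.

Let $-\Delta_xf=k^2f$ with $k>0$ and $\|f\|_0=1$. For $v\in L^2_\sigma$, the function $V(z):=\int_\T v_df\dd x$ lies in $H^1_0(0,h)$, and $V'=\int_\T v_{\rm h}\cdot\nabla f\dd x$. Consequently, for any bounded weight $r(z)$,
\begin{equation}\label{kinetic}
\int r\,v\cdot\Phi[Wf]=\mathcal A_{r,k}(W,V):=\int_0^hr\,(WV+k^{-2}W'V')\dd z .
\end{equation}

\subsection{The capillary energy as a square}

In the rest of this section, constants depend only on the quantities listed in Theorem \ref{thm1}. We do not assume $\sigma>\sC$ until Subsection \ref{sub:end}.

There is a continuous function $\omega\geqslant0$ on $[\rho_-,\rho_+]$ with $\omega(\br(z))=\br'(z)$. It is well defined because $\br'$ vanishes on any interval where $\br$ is constant. We set
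\[
\chi:=\frac\kappa\sigma\int_{\rho_-}^\rho\omega(r)\dd r,\qquad
\nu:=\kappa\,\omega(\rho)^2,\qquad
\xi:=\sqrt\kappa\,\big(\nabla\rho-\omega(\rho)\e\big).
\]
Then $0\leqslant\chi\leqslant1$, with $\chi=0$ on the lower wall and $\chi=1$ on the upper wall, and
\begin{equation}\label{chi}
\sigma\nabla\chi=\sqrt\nu\,\xi+\nu\e .
\end{equation}
Since $\rho$ is a rearrangement of $\br$, we have $\int\nu=\sigma|\T|$. Therefore
\begin{equation}\label{square}
\frac12\int|\xi|^2=\frac\kappa2\int|\nabla\rho|^2-\sigma\int\partial_z\chi+\frac12\int\nu
=\frac\kappa2\int|\nabla\rho|^2-\frac{\sigma|\T|}2=\cC .
\end{equation}

Let $\chi^\sharp:=\mathbf 1_{y>0}$ and $\rho^\sharp:=\rho_-+[\rho]\chi^\sharp$. A nondecreasing function $u$ with $u(0)=0$ and $u(h)=1$ satisfies $\int_0^h|u-\chi^\sharp|\dd z=\int_0^h|y|u'\dd z$. Thus \eqref{tension} gives
\begin{equation}\label{thin}
\|\br-\rho^\sharp\|_{L^1}+\int\chi(1-\chi)+\int\big|\rho-\rho_--[\rho]\chi\big|+\Big|\int(\chi-\chi^\sharp)\Big|\lesssim\eps
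\end{equation}
for $\rho=\br$. The left side is unchanged by rearrangement, so \eqref{thin} holds at all times. We define
\[
Q:=\int(\chi^\sharp-\chi)y=\int|\chi-\chi^\sharp||y|,
\]
which is continuous in $t$. By \eqref{thin}, $g\int(\rho-\br)z=-\Gamma Q+O(\eps)$. The energy inequality becomes
\begin{equation}\label{energy}
K+\cC+\int_0^t\cD\dd s-\Gamma Q\leqslant E(0)-\Gamma Q(0)+C\eps .
\end{equation}

\subsection{Estimates along vertical lines}

For $x\in\T$ we put
\[
\eta(x):=\int_0^h(\chi^\sharp-\chi)\dd z,\qquad b(x):=\int_0^h|\xi|^2\dd z .
\]
Thus $\int_\T b\dd x=2\cC$, $|\eta|\leqslant h$ and $|\langle\eta\rangle|\lesssim\eps$. The function $\mathbf 1_{y>\eta}$ has the same integral as $\chi$ on each vertical line.

\begin{lem}\label{lem:column}
We have
\begin{equation}\label{slope}
|\nabla\eta|\leqslant\sqrt{b/\sigma}+b/\sigma\qquad\text{a.e.\ on }\T.
\end{equation}
If $\cC\leqslant1$, then moreover
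\begin{gather}
Q\leqslant\tfrac12\|\tilde\eta\|_0^2+C(\eps+\cC^{3/2}),\label{Qsharp}\\
\|\tilde\eta\|_0^2\lesssim\cC,\qquad Q+\int\nu y^2\lesssim\cC+\eps,\label{crude}\\
\|\rho-\br\|_{L^1}\lesssim\|\tilde\eta\|_{L^1}+\cC+\eps .\label{L1}
\end{gather}
\end{lem}
\begin{proof}
(1) Let $n(x):=\int_0^h\nu\dd z$. Integrating the vertical component of \eqref{chi} gives $n\leqslant\sigma+\sqrt{nb}$, and hence $\sqrt n\leqslant\sqrt\sigma+\sqrt b$. The horizontal components give $\sigma|\nabla\eta|\leqslant\sqrt{nb}$. This proves \eqref{slope}. Since $\dim\T\leqslant2$, we have $W^{1,1}(\T)\subset L^2(\T)$, so $\|\tilde\eta\|_0\lesssim\|\nabla\eta\|_{L^1}\lesssim\sqrt{\cC}$.

(2) By \eqref{chi} and Young's inequality,
\begin{equation}\label{nu}
0\leqslant\nu\leqslant2\sigma\partial_z\chi+|\xi|^2 .
\end{equation}
Let $B:=\{x:b(x)>\sigma/2\}$, so that $|B|\lesssim\cC$. For a.e.\ $x\notin B$, \eqref{nu} shows that $\chi(x,\cdot)$ decreases by at most $1/4$ on any interval. Choose $y_1$ with $\chi=1/2$ at $y=y_1$. Then $\chi\leqslant3/4$ below $y_1$ and $\chi\geqslant1/4$ above it, so $|\chi-\mathbf 1_{y>y_1}|\leqslant4\chi(1-\chi)$. Integrating, we get $|\eta-y_1|\leqslant4\int_0^h\chi(1-\chi)\dd z$, and therefore
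\begin{equation}\label{good}
\int_0^h|\chi-\mathbf 1_{y>\eta}|\dd z\leqslant8\int_0^h\chi(1-\chi)\dd z\qquad\text{for a.e.\ }x\notin B .
\end{equation}
With \eqref{thin} this gives $\|\chi-\mathbf 1_{y>\eta}\|_{L^1}\lesssim\eps+\cC$, and \eqref{L1} follows.

(3) The potential energy which $\eta$ does not detect is measured by
\[
m(x):=\int_0^h(\chi^\sharp-\chi)y\dd z-\frac{\eta^2}2=\int_0^h|\chi-\mathbf 1_{y>\eta}|\,|y-\eta|\dd z .
\]
By step (2), $\int_{\T\setminus B}m\dd x\lesssim\eps$ and $\|m\|_{L^1}\lesssim\eps+\cC$. We need a better bound on $B$.

An integration by parts gives $\int_0^h(y-\eta)^2\partial_z\chi\dd z=2m$. Hence $\int_0^h\nu(y-\eta)^2\dd z\lesssim m+b$ by \eqref{nu}. Differentiating the first formula for $m$ and using \eqref{chi}, we find
\[
|\nabla m|=\Big|\int_0^h(y-\eta)\nabla_x\chi\dd z\Big|\lesssim\sqrt b\,\sqrt{m+b}\leqslant m+b .
\]
So $\|m\|_0\lesssim\|m\|_{W^{1,1}}\lesssim\eps+\cC$, and
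\[
\int_Bm\dd x\leqslant|B|^{1/2}\|m\|_0\lesssim\sqrt{\cC}\,(\eps+\cC).
\]
Since $Q=\frac12\|\eta\|_0^2+\int_\T m\dd x$, we obtain \eqref{Qsharp}. Finally $\int y^2\partial_z\chi=2Q$, so \eqref{nu} completes the proof of \eqref{crude}.
\end{proof}

\subsection{Stabilizing estimates}

Let $f_1,\dots,f_J$ be an orthonormal basis of eigenfunctions of $-\Delta_x$ for the eigenvalues $k_j^2$ with $0<\sigma k_j^2\leqslant\Gamma$, in increasing order. We set $a_j:=\int_\T\eta f_j\dd x$. If $\sigma>\sC$, then $J=0$ and $a=0$. Let $\lambda$ be the smallest eigenvalue with $\sigma\lambda>\Gamma$, and let $\vartheta:=\Gamma/(\sigma\lambda)<1$.

\begin{lem}\label{lem:key}
If $\cC\leqslant1$, then
\begin{align}
\Gamma Q&\leqslant\vartheta\cC+\frac\Gamma2|a|^2+C(\eps+\cC^{4/3}),\label{key1}\\
\Gamma Q&\leqslant\cC+\frac12\sum_j(\Gamma-\sigma k_j^2)a_j^2+C(\eps+\cC^{4/3}).\label{key2}
\end{align}
\end{lem}
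\begin{proof}
By \eqref{slope} and Young's inequality, every Lipschitz function $\zeta$ on $\T$ satisfies
\[
\sigma\int_\T\nabla\eta\cdot\nabla\zeta\dd x-\frac\sigma2\|\nabla\zeta\|_0^2\leqslant\cC+2\cC\|\nabla\zeta\|_{L^\infty}.
\]
Write $\tilde\eta=\sum a_jf_j+\eta^\perp$, and take $\zeta:=\sum a_jf_j+\lambda(-\Delta_x)^{-1}\eta^\perp$. Elliptic regularity, $|\eta|\leqslant h$ and \eqref{crude} give
\[
\|\nabla\zeta\|_{L^\infty}\lesssim\|\zeta\|_{W^{2,3}}\lesssim\|\tilde\eta\|_{L^3}\lesssim\cC^{1/3}.
\]
Since $\lambda-\lambda^2/(2k^2)\geqslant\lambda/2$ for $k^2\geqslant\lambda$, we conclude that
\[
\frac\sigma2\sum_jk_j^2a_j^2+\frac{\sigma\lambda}2\|\eta^\perp\|_0^2\leqslant\cC+C\cC^{4/3}.
\]
Both estimates now follow from \eqref{Qsharp} and $\|\tilde\eta\|_0^2=|a|^2+\|\eta^\perp\|_0^2$.
\end{proof}

The next lemma identifies the force on the interface to first order.

\begin{lem}\label{lem:force}
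Let $\cC\leqslant1$. Let $\Phi\in\cV$ be equal to $\zeta(x)\e$ for $|y|\leqslant y_0$, where $\zeta$ is smooth. Then
\begin{equation}\label{force}
\Big|F_\Phi-\int_\T\eta\,(\sigma\Delta_x\zeta+\Gamma\zeta)\dd x\Big|\leqslant C(y_0)\|\Phi\|_{C^1}(\cC+\eps).
\end{equation}
\end{lem}
\begin{proof}
Recall that $\sqrt\kappa\nabla\rho=\xi+\sqrt\nu\e$. For $|y|\leqslant y_0$, \eqref{chi} gives
\[
\kappa\nabla\rho\otimes\nabla\rho:\nabla\Phi=(\sqrt\nu+\xi_d)\,\xi_{\rm h}\cdot\nabla\zeta
=\sigma\nabla_x\chi\cdot\nabla\zeta+O(\|\Phi\|_{C^1}|\xi|^2).
\]
For $|y|>y_0$, both $\kappa|\nabla\rho|^2$ and $|\nabla\chi|$ are bounded by $C(y_0)(\nu y^2+|\xi|^2)$. By \eqref{crude}, the capillary part of $F_\Phi$ is therefore $-\sigma\int_\T\nabla\eta\cdot\nabla\zeta\dd x$, up to the stated error.

Since $\langle\Phi_d\rangle=0$, we have $\int\rho^\sharp\Phi_d=0$. By \eqref{thin},
\[
-g\int\rho\Phi_d=\Gamma\int(\chi^\sharp-\chi)\Phi_d+O(\|\Phi\|_{C^1}\eps).
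\]
Replacing $\Phi_d$ by $\zeta$ costs at most $\Gamma\|\Phi\|_{C^1}Q$, which is controlled by \eqref{crude}.
\end{proof}

\subsection{Stability estimates}\label{sub:end}

Let $\sigma>\sC$, so that $a=0$. Let $\delta_1$ be small and $\delta_0\ll\delta_1$. By \eqref{crude}, $Q(0)\leqslant C\delta_0<\delta_1$.

On any interval $[0,T]$ where $Q\leqslant\delta_1$, \eqref{energy} gives $\cC\leqslant C\delta_1$. We fix $\delta_1$ so small that \eqref{key1} then implies $\Gamma Q\leqslant\frac{1+\vartheta}2\cC+C\eps$. Inserting this into \eqref{energy}, we get
\begin{equation}\label{closed}
K+\cC+Q\leqslant C\big(E(0)+\eps\big)
\end{equation}
on $[0,T]$. If $C\delta_0\leqslant\delta_1/2$, the continuity of $Q$ shows that \eqref{closed} holds on $[0,\infty)$. With \eqref{crude} and \eqref{L1} this proves \eqref{main1}.

Now let $\mu>0$, and let $f\in C^\infty(\T)$ have zero mean. Since $\sigma>\sC$, there is a zero-mean solution of $\sigma\Delta_x\zeta+\Gamma\zeta=f$, and $\|\zeta\|_{W^{2,3}}\lesssim\|f\|_{L^3}$. Fix $W\in C_c^\infty(0,h)$ equal to $1$ near $z_*$, and take $\Phi=\Phi[W\zeta]$. Then $\|\Phi\|_{C^1}\lesssim\|f\|_{L^3}$. Lemma \ref{lem:basic}, \eqref{force} and \eqref{closed} yield
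\[
\limsup_{t\to\infty}\Big|\int_\T\eta(t)f\dd x\Big|\lesssim\|f\|_{L^3}\big(E(0)+\eps\big).
\]
The functions $\tilde\eta(t)$ are bounded in $BV(\T)$, hence precompact in $L^1$. By the last estimate, each of their limit points as $t\to\infty$ has $L^{3/2}$ norm at most $C(E(0)+\eps)$. Thus \eqref{L1} and \eqref{closed} give \eqref{main2}. This proves Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm2}}\label{sec4}

In this section $\br\in C^5$ satisfies \eqref{stab}, and constants may depend on $\br$ and $\kappa$. We put
\[
\varrho:=\rho-\br,\qquad w:=\varrho/\br'\in H^1_0\cap L^\infty,\qquad
\cQ(w,\psi):=\int\big(\kappa|\br'|^2\nabla w\cdot\nabla\psi-g\br'w\psi\big),
\]
and $\cQ(w):=\cQ(w,w)$. Note that $\cQ(w)=\cQ(\langle w\rangle)+\cQ(\tilde w)$.

\begin{lem}\label{lem:casimir}
For every dissipative solution and every $\Phi\in\cV$,
\begin{gather}
\cH=\frac12\int\rho|v|^2+\frac12\cQ(w)+O(\|w\|_0\|w\|_1^2),\label{HQ}\\
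F_\Phi=\cQ(w,\Phi_d)+\kappa\int\nabla\varrho\otimes\nabla\varrho:\nabla\Phi,\label{FQ}\\
\|\langle w\rangle\|_*\lesssim\|w\|_0^2,\qquad
\cQ(\langle w\rangle)\geqslant c\|\langle w\rangle\|_1^2-C\|w\|_0^4 .\label{mean}
\end{gather}
If $\br$ is linear, the error term in \eqref{HQ} is zero.
\end{lem}
\begin{proof}
Choose $G\in C^3$ with $G'(\br(z))=\kappa\br''(z)-gz$, and add $0=\int(G(\rho)-G(\br))$ to $\cH$. The terms linear in $\varrho$ cancel after an integration by parts. The quadratic terms are
\[
\frac12\int\Big(\kappa|\nabla\varrho|^2+\frac{\kappa\br'''-g}{\br'}\varrho^2\Big)=\frac12\cQ(w),
\]
by another integration by parts. The remainder is $O(\|w\|_{L^3}^3)$, and $\|w\|_{L^3}^3\lesssim\|w\|_0\|w\|_1^2$. It vanishes for a linear profile, since $G$ is then quadratic. This proves \eqref{HQ}.

The part of $F_\Phi$ which does not contain $\varrho$ vanishes because $\langle\Phi_d\rangle=0$. The part linear in $\varrho$ is
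\[
\int\big(\kappa\br'\nabla\varrho\cdot\nabla\Phi_d+\kappa\br'\partial_z\Phi\cdot\nabla\varrho-g\varrho\Phi_d\big).
\]
The middle term equals $-\kappa\int\br''\varrho\,\partial_z\Phi_d$, and substituting $\varrho=\br'w$ gives \eqref{FQ}.

For $f\in C^1[0,h]$, choose $G$ with $G'(\br)=f/\br'$. Then
\[
0=\int\big(G(\rho)-G(\br)\big)=\int wf+O(\|f\|_{C^1}\|w\|_0^2),
\]
which is the first estimate in \eqref{mean}. The second follows from it and from Ehrling's inequality $\|u\|_0\leqslant\tau\|\nabla u\|_0+C_\tau\|u\|_*$, valid for $u\in H^1_0$ and every $\tau>0$.
\end{proof}

\emph{Proof of (1).} If $\kappa>\kC$, then $\cQ(\tilde w)\geqslant(\kappa-\kC)\|\br'\nabla\tilde w\|_0^2\geqslant c\|\tilde w\|_1^2$. By \eqref{HQ}, \eqref{mean} and the energy inequality,
\[
K+\|w\|_1^2\leqslant C\cE(0)+C\|w\|_0\|w\|_1^2 .
\]
As $\|w\|_0$ is continuous in $t$, a continuity argument gives $K+\|w\|_1^2\leqslant C\cE(0)$ for small $\cE(0)$. This is \eqref{main3}.

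Let $\mu>0$, and let $f\in C^1(\overline\Omega)$ satisfy $\langle f\rangle=0$. By coercivity and Schauder estimates, there is $\psi$ with $\psi|_{\partial\Omega}=0$, $\langle\psi\rangle=0$ and $\|\psi\|_{C^2}\lesssim\|f\|_{C^1}$, such that $\cQ(u,\psi)=\int uf$ for all $u\in H^1_0$. Lemma \ref{lem:basic} and \eqref{FQ}, with $\Phi=\Phi[\psi]$, give
\[
\limsup_{t\to\infty}\Big|\int w(t)f\Big|\lesssim\|f\|_{C^1}\cE(0).
\]
The functions $w(t)$ are precompact in $L^2$, and \eqref{mean} controls their horizontal means. Hence $\limsup_{t\to\infty}\|w(t)\|_*\lesssim\cE(0)$.

\emph{Proof of (2).} Let $Y:=\br^{-1}(\rho)$ and $\phi:=Y-z\in H^1_0$. As $Y$ is a rearrangement of $z$, we have $\int\phi=0$, and the integral over $\Omega$ of $\int_z^Ys\br'(s)\dd s$ vanishes. With \eqref{square} this gives the exact formula
\[
\cH=\frac12\int\rho|v|^2+\frac\kappa2\int\br'(Y)^2|\nabla\phi|^2-g\int\Big(\int_z^Y\br'(s)(s-z)\dd s\Big).
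\]
The inner integral lies between $0$ and $\frac12\phi^2\max\br'$.

We have $\|\nabla\tilde\phi\|_0^2\geqslant\lambda_1\|\tilde\phi\|_0^2$. The function $\langle\phi\rangle$ has zero integral and takes equal values at $0$ and $h$, so Wirtinger's inequality gives $\|\nabla\langle\phi\rangle\|_0^2\geqslant4\pi^2h^{-2}\|\langle\phi\rangle\|_0^2$. Under \eqref{large}, $\cH$ is therefore comparable to $\|v\|_0^2+\|\phi\|_1^2$.

Finally, $|\varrho|$ is comparable to $|\phi|$, and $\nabla\varrho=\br'(Y)\nabla\phi+(\br'(Y)-\br'(z))\e$. So $\cH$ is comparable to $\cE$ without any smallness, and \eqref{main3} follows from $\cH(t)\leqslant\cH^0$. This proves Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm3}}\label{sec5}

In both cases we work on an interval $[0,T]$ where
\begin{equation}\label{near}
\|\rho(t)-\br\|_{L^1}\leqslant\delta_0,
\end{equation}
and we verify the hypotheses of Lemma \ref{lem:ode} for small $\delta_0$. That lemma gives $|a(T)|\geqslant c\delta e^{cT}$. Since $a$ is bounded, it follows that $T\leqslant C\log(1/\delta)$, which proves \eqref{escape}. In this section constants may depend on $\mu$.

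\subsection{Thin interfaces}

We use the notation of Section \ref{sec3}. Now $J\geqslant1$ and $\sigma k_1^2=\sigma L^{-2}<\Gamma$. Let $a_-$ consist of the $a_j$ with $\sigma k_j^2<\Gamma$. By enlarging the constant $C$ in the theorem, we may assume that $\eps\leqslant\delta_0$.

\emph{The initial data.} Fix $W\in C_c^\infty(0,h)$ equal to $1$ near $z_*$, and take $\Phi=\Phi[Wf_1]$. Let $Y$ be the vertical component of $X_{-\delta}$. Then $\xi^0=\sqrt\kappa\,\br'(Y)(\nabla Y-\e)$. We have $|\nabla Y-\e|\lesssim\delta$ everywhere, and $Y=z-\delta f_1(x)$ when $Y$ is in a fixed neighborhood of $z_*$. Outside that neighborhood, $\kappa|\br'|^2$ has integral $O(\eps)$. Also $\|\chi(0)-\chi^\sharp\circ X_{-\delta}\|_{L^1}\lesssim\eps$. Hence
\[
E(0)\leqslant\tfrac12\sigma k_1^2\delta^2+C\eps,\qquad Q(0)=\tfrac12\delta^2+O(\eps),\qquad |a(0)|\lesssim\delta .
\]
If $\eps/\delta^2$ is small, the right side of \eqref{energy} is at most $-c\delta^2$.

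\emph{The energy bound.} By \eqref{near} and \eqref{thin}, $\|\chi-\chi^\sharp\|_{L^1}\lesssim\delta_0$. So $Q+|a|\lesssim\delta_0$, and \eqref{energy} gives $\cC\lesssim\delta_0$. We insert \eqref{key1} into \eqref{energy}, absorb $\eps$ into $\delta^2$ and $\cC^{4/3}$ into $\cC$, and obtain
\begin{equation}\label{slave}
K+\cC+\delta^2\lesssim|a|^2 .
\end{equation}
Inserting \eqref{key2} instead, and using \eqref{slave}, we get
\begin{equation}\label{slave2}
K+\int_0^t\cD\dd s+\delta^2\lesssim|a_-|^2+\delta_0^{1/3}|a|^2 .
\end{equation}

\emph{The mode equations.} For each $j$ occurring in $a_-$, define $W_j^*\in H^1_0(0,h)$ by
\[
\mathcal A_{\rho^\sharp,k_j}(W_j^*,V)=V(z_*)\qquad\text{for all }V\in H^1_0(0,h).
\]
Taking $V=W_j^*$ shows that $\alpha_j:=W_j^*(z_*)>0$. Given $\tau'\in(0,1]$, choose $W_j\in C_c^\infty(0,h)$ equal to $\alpha_j$ near $z_*$, with $\|W_j-W_j^*\|_{H^1}\leqslant\tau'$. Put $p_j:=p_{\Phi[W_jf_j]}$.

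By \eqref{transport}, $\dot a_j=-\int\chi v_{\rm h}\cdot\nabla f_j$ for every $j$. Thus $|\dot a|+|p|\lesssim\|v\|_0$ uniformly in $\tau'$, and \eqref{slave2} gives \eqref{ode1} once $\delta_0$ is small.

If $\chi$ is replaced by $\chi^\sharp$, the formula for $\dot a_j$ becomes $V(z_*)$, with $V$ as in \eqref{kinetic}. Moreover $\|\chi-\chi^\sharp\|_0+\|\rho-\rho^\sharp\|_0\lesssim\sqrt{\delta_0}$. So \eqref{kinetic} gives
\begin{equation}\label{adot}
|\dot a_j-p_j|\leqslant\big(C\tau'+C(\tau')\sqrt{\delta_0}\big)\|v\|_0 .
\end{equation}
By \eqref{mom}, \eqref{force} and \eqref{slave},
\begin{equation}\label{pdot}
\big|\dot p_j-\alpha_j(\Gamma-\sigma k_j^2)a_j\big|\leqslant C(\tau')\big(\delta_0|a|+\sqrt{\mu\cD}\big).
\end{equation}

Suppose that $\mu=0$. Then the constant $C_0$ of Lemma \ref{lem:ode}, and hence the number $\tau$ there, can be fixed independently of $\tau'$. Since $\|v\|_0\lesssim|a|$, we obtain \eqref{ode2} by choosing first $\tau'$ and then $\delta_0$ small.

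If $\mu>0$, we take $\tau'=1$ and bound the right side of \eqref{adot} by $C\sqrt{\cD}$, using Poincar\'e's inequality. Then \eqref{ode2} holds for small $\delta_0$. This proves case (1).

\begin{rem}
Solving for $W_j^*$ gives
\[
\alpha_j(\Gamma-\sigma k_j^2)=\frac{k_j(g[\rho]-\sigma k_j^2)}{\rho_+\coth(k_j(h-z_*))+\rho_-\coth(k_jz_*)} .
\]
This is the square of the classical growth rate of an ideal sharp interface with surface tension $\sigma$. For $\mu=0$, \eqref{adot}--\eqref{pdot} are thus a nonlinear counterpart of the comparison made in \cite{BDGS}.
\end{rem}

\subsection{Stratified layers}\label{sub:strat}

We use the notation of Section \ref{sec4}. Let $f$ be a normalized eigenfunction of $-\Delta_x$ with eigenvalue $k^2>0$. The form $W\mapsto\cQ(Wf)$ on $H^1_0(0,h)$ is a compact perturbation of a coercive form. Relative to the inner product $\mathcal A_{\br,k}$, it therefore has finitely many nonpositive eigenvalues and is coercive on the complement of their eigenspaces. For all large $k$ we have $\cQ(Wf)\geqslant c\|Wf\|_1^2$, with $c$ independent of $k$.

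Letting $f$ run over an orthonormal basis, we obtain finitely many normalized modes $\psi_j=W_j(z)f_j(x)$, with wave numbers $k_j$ and eigenvalues $-m_j\leqslant0$. Since $\kappa<\kC$, we may assume $m_1>0$. Each $W_j$ solves a second-order equation with positive leading coefficient $\kappa|\br'|^2+m_jk_j^{-2}\br$, so $W_j\in C^4$. We set
\begin{equation}\label{Gj}
G_j:=\big(\br W_j-k_j^{-2}(\br W_j')'\big)f_j,\qquad a_j:=-\int wG_j,\qquad p_j:=p_{\Phi[\psi_j]} .
\end{equation}
Let $a_-$ and $p$ consist of the components with $m_j>0$. By construction, $\tilde w=-\sum a_j\psi_j+w^\perp$, and
\[
\cQ(w,\psi_j)=m_ja_j,\qquad \cQ(\tilde w)\geqslant-\sum_jm_ja_j^2+c\|w^\perp\|_1^2 .
\]

Take $\Phi=\Phi[\psi_1]$. Then $w(0)=-\delta\psi_1+O(\delta^2)$ in $C^1$. So $|a(0)|\lesssim\delta$, and $\cH^0\leqslant-c\delta^2$ by \eqref{HQ}. Under \eqref{near} we have $|a|\lesssim\|w\|_0\lesssim\sqrt{\delta_0}$. The energy inequality, \eqref{HQ} and \eqref{mean} give, for small $\delta_0$,
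\[
K+\|w^\perp\|_1^2+\|\langle w\rangle\|_1^2+\int_0^t\cD\dd s+\delta^2\lesssim|a_-|^2+\sqrt{\delta_0}\,|a|^2 .
\]
In particular $K+\|w\|_1^2\lesssim|a|^2$.

By \eqref{kinetic}, $\int\br v\cdot\Phi[\psi_j]=\int v_dG_j$. Hence \eqref{transport}, applied with $G(\rho)=\rho$ and $f=G_j/\br'$, gives
\begin{equation}\label{ap}
|\dot a_j-p_j|\lesssim\|w\|_0\|v\|_0 .
\end{equation}
In particular $|\dot a|+|p|\lesssim\|v\|_0$. By \eqref{mom} and \eqref{FQ}, $|\dot p_j-m_ja_j|\lesssim|a|^2+\sqrt{\cD}$. So \eqref{ode1} and \eqref{ode2} hold for small $\delta_0$. This proves case (2), and Theorem \ref{thm3}.

\section{Proof of Theorem \ref{thm4}}\label{sec6}

We keep the notation of Section \ref{sec4} and put $q:=\pi/h$, so that $4\beta=q^2(4q^2-\lambda_1)$. Since $\br$ is linear, $z+w$ is a rearrangement of $z$. Let
\[
\psi_1:=\sin qz\cos(x/L),\qquad\psi_2:=\sin qz\sin(x/L),\qquad\Phi_j:=-\Phi[\psi_j],\qquad p_j:=p_{\Phi_j}.
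\]
We write $w=w_a+r$, where $w_a:=a_1\psi_1+a_2\psi_2$ and $r$ is $L^2$-orthogonal to $\psi_1$ and $\psi_2$. We also set
\[
R^2:=K+\|r\|_1^2,\qquad c_0:=\kappa|\br'|^2|\Omega|/4 .
\]
Since $g/(\kappa\br')=\lambda_1+\theta$, the energy inequality and \eqref{HQ} read
\begin{equation}\label{enlin}
K+\frac{\kappa|\br'|^2}2\big(\|\nabla r\|_0^2-(\lambda_1+\theta)\|r\|_0^2\big)+\int_0^t\cD\dd s\leqslant\cH^0+\frac{c_0}2\theta|a|^2 .
\end{equation}

\subsection{The amplitude equation}

The next computation resembles the classical one for convection rolls \cite{MV}. Here the distortion of the mean profile is fixed by a conservation law rather than by diffusion.

\begin{lem}\label{lem:landau}
Every dissipative solution satisfies
\begin{gather}
|\dot p|\lesssim|\theta||a|+|a|R+R^2+\sqrt{\mu\cD},\label{pbound}\\
a\cdot\dot p=c_0|a|^2(\theta-\beta|a|^2)+O\big(|a|R^2+|a|^3R+|a|^5+\sqrt{\mu\cD}\big).\label{landau}
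\end{gather}
\end{lem}
\begin{proof}
Let $\mathcal L:=-\Delta-\lambda_1$. For smooth $u$ vanishing on $\partial\Omega$ we have
\[
\int\nabla u\otimes\nabla u:\nabla\Phi_j=\int\mathcal Lu\ \Phi_j\cdot\nabla u .
\]
Moreover $\mathcal Lw_a=0$, and $\Phi_j\cdot\nabla w_a$ vanishes on $\partial\Omega$. Expanding \eqref{FQ}, first for smooth $r$ and then by density, we find
\[
F_{\Phi_j}=c_0\theta a_j+\kappa|\br'|^2\int r\,\mathcal L(\Phi_j\cdot\nabla w_a)+O(R^2).
\]
With \eqref{mom} this gives \eqref{pbound}. A direct computation shows that
\begin{equation}\label{roll}
\sum_ja_j\Phi_j\cdot\nabla w_a=-\frac q2|a|^2\sin2qz .
\end{equation}
Therefore
\[
\sum_ja_jF_{\Phi_j}=c_0\theta|a|^2-\kappa|\br'|^2\frac q2(4q^2-\lambda_1)|a|^2\int r\sin2qz+O(|a|R^2).
\]
To evaluate the last integral, we expand the identity $\int\cos2q(z+w)=\int\cos2qz$. Since $w$ is bounded, this yields
\[
\int r\sin2qz=-q\int w^2\cos2qz+O(\|w\|_{L^3}^3)=\frac{q|\Omega|}8|a|^2+O(|a|R+R^2+|a|^3).
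\]
Combining the last two formulas with \eqref{mom} gives \eqref{landau}.
\end{proof}

By \eqref{roll}, the displacement by $\delta\Phi_1$ has
\[
w(0)=\delta\psi_1+\tfrac14q\delta^2\sin2qz+O(\delta^3)\quad\text{in }C^1.
\]
Hence $\cH^0=-\frac12c_0\theta\delta^2+O(\delta^3)$ in general, and $\cH^0=\frac14c_0\beta\delta^4+O(\delta^5)$ if $\theta=0$. This provides the small smooth data with $\cH^0<0$ announced in parts (2) and (3).

\subsection{Wide cells}

Let $h<\sqrt3\pi L$, that is, $\beta>0$. Since $\int r=0$, Wirtinger's inequality for $\langle r\rangle$ gives $\|\nabla r\|_0^2\geqslant\lambda_2\|r\|_0^2$, where
\[
\lambda_2:=\min\{4q^2,\ q^2+4L^{-2}\}>\lambda_1 .
\]
Take $\theta_0:=(\lambda_2-\lambda_1)/2$. Then \eqref{enlin} gives
\begin{equation}\label{wide1}
cR^2\leqslant\cH^0+\tfrac12c_0\theta|a|^2 .
\end{equation}
On the other hand, $\int(z+w)^2=\int z^2$ and $\langle w_a\rangle=0$, so
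\begin{equation}\label{wide2}
|a|^2\lesssim\|w\|_0^2=-2\int zr\lesssim R .
\end{equation}
Since $\cH^0\lesssim\cE(0)$, we get $R\lesssim\theta+\sqrt{\cE(0)}$. As $\cE\lesssim R^2+|a|^2$, this proves \eqref{sat}.

Now let $\theta>0$, $\mu>0$ and $\cH^0<0$. By \eqref{wide1}, $|a|$ is bounded away from zero and $R^2\lesssim\theta|a|^2$. With \eqref{wide2} we get $|a|^2+R\lesssim\theta$. So \eqref{landau} becomes
\[
a\cdot\dot p=c_0|a|^2\big(\theta-\beta|a|^2+O(\theta^{3/2})\big)+O(\sqrt{\mu\cD}).
\]
We integrate over $[t,t+1]$ and let $t\to\infty$. By Lemma \ref{lem:basic}, $p\to0$ and $\dot a\in L^2(0,\infty)$. Hence the left side tends to zero, after an integration by parts. So do the last term and the oscillation of $a$ on $[t,t+1]$. Dividing by $|a(t)|^2$, we obtain
\[
\limsup_{t\to\infty}\big|\theta-\beta|a|^2\big|\lesssim\theta^{3/2},
\qquad\text{and so}\qquad
\limsup_{t\to\infty}\big||a|-\sqrt{\theta/\beta}\big|\lesssim\theta .
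\]
Together with $\|r\|_1\lesssim\theta$, this proves (2).

\subsection{Narrow cells}

Let $\beta<0$, $\theta=0$ and $\cH^0<0$. Suppose that $\|w(t)\|_0\leqslant\delta_1$ for all $t$, with $\delta_1$ small. The form $\cQ$ is coercive on $\tilde r$, and \eqref{mean} applies to $\langle r\rangle=\langle w\rangle$. So \eqref{enlin} gives $R^2+|\cH^0|\lesssim\|w\|_0^4\lesssim|a|^4+\delta_1^2R^2$, that is,
\[
R^2+|\cH^0|\lesssim|a|^4 .
\]

Define $G_j$ by \eqref{Gj} with $W_jf_j=-\psi_j$, and let $\hat a_j:=-\int wG_j$. The proof of \eqref{ap} did not use the eigenvalue equation, so it gives $\frac{\mathrm d}{\mathrm dt}\hat a=p+O(|a|^3)$. Since $w_a$ is the vertical component of $-\sum a_i\Phi_i$, \eqref{kinetic} shows that
\[
\hat a=\gamma a+O(|a|^2),\qquad\text{where }\gamma:=\int\br|\Phi_1|^2>0.
\]
Using $|p|\lesssim|a|^2$ and Lemma \ref{lem:landau}, we obtain for small $\delta_1$
\[
\frac{\mathrm d}{\mathrm dt}(\hat a\cdot p)\geqslant|p|^2+\gamma c_0|\beta||a|^4-C|a|^5-C\sqrt{\mu\cD}\geqslant c|\cH^0|-C\sqrt{\mu\cD}.
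\]
As $\cD$ is integrable, $\int_0^t\sqrt{\cD}\dd s=O(\sqrt t)$. Hence $\hat a\cdot p\to\infty$, which is impossible because $\hat a$ and $p$ are bounded. This proves (3), and Theorem \ref{thm4}.

\appendix
\section{Analysis tools}
\renewcommand\thesection{A}

\begin{lem}\label{lem:exist}
For every $\mu\geqslant0$ and all admissible data, there is a dissipative solution.
\end{lem}
\begin{proof}
Choose increasing finite-dimensional spaces $\cV_N\subset\cV$ whose union is dense in the $C^1$ norm, and $v_N^0\in\cV_N$ converging to $v^0$ in $L^2$. For $v_N\in C([0,T];\cV_N)$, let $\rho_N$ be the transport of $\rho^0$ by $v_N$. It is a rearrangement of $\br$, it equals $\br$ on $\partial\Omega$, and it depends continuously on $v_N$ in $C([0,T];H^1)$. Schauder's theorem gives a local solution of
\[
\int\rho_N(\partial_tv_N+v_N\cdot\nabla v_N)\cdot\Phi+\mu\int\nabla v_N:\nabla\Phi=F_\Phi(\rho_N)\qquad\text{for all }\Phi\in\cV_N,
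\]
with $v_N(0)=v_N^0$. In Lagrangian variables one checks that
\[
\frac{\mathrm d}{\mathrm dt}\int\Big(\frac\kappa2|\nabla\rho_N|^2+g\rho_Nz\Big)=-F_{v_N}(\rho_N).
\]
So the energy identity holds, and the solution is global.

The sequence $\rho_N$ is bounded in $L^\infty H^1$, and $\partial_t\rho_N$ is bounded in $L^\infty H^{-1}$. Along a subsequence, $\rho_N\to\rho$ in $C([0,T];L^2)$ for each $T$, and $(v_N,\nabla\rho_N)\to(v,\nabla\rho)$ weakly-$*$ in $L^\infty L^2$. If $\mu>0$, also $\nabla v_N\to\nabla v$ weakly in $L^2L^2$. It follows that $\sqrt{\rho_N}v_N\to\sqrt\rho v$ and $\rho_Nv_N\to\rho v$ weakly. Passing to a further subsequence,
\[
\rho_Nv_N\otimes v_N+\kappa\nabla\rho_N\otimes\nabla\rho_N\ \to\ \rho v\otimes v+\kappa\nabla\rho\otimes\nabla\rho+\mathfrak R(t)
\]
weakly-$*$, where $\mathfrak R(t)$ is a bounded family of positive semidefinite matrix measures on $\overline\Omega$. With $\mathfrak d(t):=\frac12\operatorname{tr}\mathfrak R(t)(\overline\Omega)$, parts (1)--(3) of Definition \ref{def} follow in the limit. Part (3) holds first for $\Phi\in\bigcup\cV_N$, and then for all $\Phi\in\cV$ by density.
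\end{proof}

\begin{lem}\label{lem:ode}
For every $C_0\geqslant1$ there are $\tau,c>0$ with the following property. Let $a=(a_-,a_0)$ and $p$ be absolutely continuous vector functions on $[0,T]$. Let $\cD\geqslant0$ be integrable, let $\delta>0$, and let $M\geqslant C_0^{-1}$ be a symmetric matrix. Assume that $p(0)=0$, that $|a(0)|\leqslant C_0\delta$, and that for a.e.\ $t$
\begin{gather}
\delta^2+|p|^2+|\dot a|^2+\int_0^t\cD\dd s\leqslant C_0|a_-|^2+\tau|a|^2,\label{ode1}\\
|\dot a_--p|+|\dot p-Ma_-|\leqslant\tau|a|+C_0\sqrt{\cD}.\label{ode2}
\end{gather}
Then $|a(t)|\geqslant c\delta e^{ct}$ on $[0,T]$.
\end{lem}
\begin{proof}
All constants below depend only on $C_0$. We shall choose $N$ large and then $\tau\ll N^{-2}$. Letting $t\to0$ in \eqref{ode1} gives $|a(0)|\leqslant C|a_-(0)|$ and $a_-(0)\neq0$. Let $[0,T']$ be the maximal interval on which $|a|\leqslant N|a_-|$.

On that interval the right side of \eqref{ode1} is at most $C|a_-|^2$. So \eqref{ode2} yields
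\[
\frac{\mathrm d}{\mathrm dt}(a_-\cdot p)\geqslant|p|^2+C_0^{-1}|a_-|^2-C|a_-|\big(\tau N|a_-|+\sqrt{\cD}\big)\geqslant c|a_-|^2-C\cD .
\]
We integrate and use \eqref{ode1} again, which gives
\[
I(t):=\delta^2+\int_0^t|a_-|^2\dd s\leqslant C_1|a_-(t)|^2=C_1I'(t).
\]
Hence $I(s)\leqslant e^{-(t-s)/C_1}I(t)$ for $s\leqslant t\leqslant T'$. Splitting $[0,t]$ into intervals of length at most one, we find
\[
|a(t)|\leqslant C_0\delta+C\int_0^t|a_-|\dd s\leqslant C_0\delta+C\sum_{0\leqslant j\leqslant t}I(t-j)^{1/2}\leqslant C_2|a_-(t)| .
\]
The constant $C_2$ does not depend on $N$. For $N>C_2$ we conclude that $T'=T$, and then $C_1|a_-(t)|^2\geqslant I(t)\geqslant\delta^2e^{t/C_1}$.
\end{proof}

\begin{lem}\label{lem:infinite}
If a profile $\br\in C^3[0,h]$ is constant near a wall, then $\kC=\infty$.
\end{lem}
\begin{proof}
By symmetry we may take the lower wall. Let $u:=\br'$ and $z_0:=\inf\{u>0\}>0$. For small $\ell$, let $S$ be the maximum of $|u''|$ on $[z_0,z_0+2\ell]$. Then $S>0$, and $S\to0$ as $\ell\to0$.

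For $z\in[z_0,z_0+\ell]$ we have $|u'(z)|\leqslant S(z-z_0)$. So Taylor's formula applies at the point $z-u'(z)/S$, and $u\geqslant0$ gives Glaeser's inequality $|u'(z)|^2\leqslant2Su(z)$.

Choose $\zeta\in C_c^\infty(0,z_0+\ell)$ equal to $1$ near $z_0$, such that the support of $\zeta'$ lies in $(0,z_0)\cup\{u>0\}$. In \eqref{kappaC} take $w=\zeta(z)f(x)/(u+s)$, where $s>0$ and $f$ is a normalized nonconstant eigenfunction of $-\Delta_x$. The numerator is $gN_s$, where
\[
N_s:=\int_0^h\frac{\zeta^2u}{(u+s)^2}\dd z\ \to\ \int_{\{u>0\}}\frac{\zeta^2}u\dd z=\infty\qquad\text{as }s\to0,
\]
because $u$ is Lipschitz and vanishes at $z_0$. The denominator is at most $4SN_s+C$, with $C$ independent of $s$. Hence $\kC\geqslant g/(4S)$, and we let $\ell\to0$.
\end{proof}

\end{document}
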